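# The Tammes and Thomson problems near the Kerdock configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n=4^k$ be large. A Kerdock configuration consists of $n/2+1$ mutually unbiased bases of $\mathbb R^n$ and their negatives, and is known to be an optimal spherical code. We prove that it remains optimal after any $c\sqrt n$ of its points are deleted. We also prove that it minimizes Newtonian energy, and every Riesz energy of exponent at least $C\sqrt n$. Here $c,C>0$ are absolute constants. This solves the Tammes problem and the Thomson problem for new infinite families of parameters.

## 1. Introduction

Fix $n$ and $N$. The *Tammes problem* asks for $N$ points on $S^{n-1}$ whose largest inner product is as small as possible; a solution is an *optimal code*. The *Thomson problem* asks for $N$ points minimizing $\sum_{x\ne y}|x-y|^{2-n}$. More generally, one minimizes
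$$\mathcal E_f(X)=\sum_{x\ne y}f(\langle x,y\rangle),$$
where $f$ is *absolutely monotonic* on $[-1,1)$, meaning that $f$ and all its derivatives are nonnegative.

Throughout,
$$s=1/\sqrt n,\qquad N_0=n(n+2).$$
Two orthonormal bases are *unbiased* if all inner products between them are $\pm s$. We call the union of $n/2+1$ mutually unbiased bases and their negatives a *Kerdock configuration*. It has $N_0$ points, and exists whenever $n=4^k$ [2].

### Previous results

- Rankin [12] showed that a cross-polytope remains optimal after deleting up to $n-2$ points.
- Kerdock configurations are optimal among *antipodal* codes [11, 2]. So are their antipodal subsets of more than $n(n+1)$ points, by the orthoplex bound [6].
- Cohn, de Laat and Leijenhorst [5] proved by semidefinite programming that Kerdock configurations are optimal among all codes for $2\le k\le5$. Their revised paper reports that Cheng [3] proved this for the remaining $k$. I know Cheng's result only through that report.
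- Energy minimization is known for the sharp configurations of Cohn and Kumar [4], which do not include Kerdock configurations. For $n=16$, the Kerdock configuration minimizes every absolutely monotonic energy [5]. For larger $n$, the results I know for energies on the sphere are asymptotic [1], apart from polynomial potentials of degree at most five.

### New results

**Theorem 1.** *There are absolute constants $c>0$ and $n_0$ such that, for $n\ge n_0$, every subset of $S^{n-1}$ with at least $n(n+2)-c\sqrt n$ points contains two distinct points with inner product at least $1/\sqrt n$.*

*Hence, for $n=4^k\ge n_0$, deleting at most $c\sqrt n$ points from a Kerdock configuration always leaves an optimal code.*

The optimality theorem of [5, 3] is the case in which no point is deleted. To my knowledge, this is the first family after Rankin's that stays optimal under an unbounded number of deletions.

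Put
$$\mathcal L(f)=N_0\Big(f(-1)+(2n-2)f(0)+\tfrac{n^2}{2}\big(f(s)+f(-s)\big)\Big).$$
This is the energy of a Kerdock configuration, when one exists.

**Theorem 2.** *There are absolute constants $K$ and $n_0$ with the following property. Let $n\ge n_0$, and let $f$ be absolutely monotonic with $f'(s)\ge K\sqrt n\,f(s)>0$. Then every set $X$ of $N_0$ points on $S^{n-1}$ satisfies $\mathcal E_f(X)\ge\mathcal L(f)$, with equality exactly when $X$ is a Kerdock configuration.*

The hypothesis holds for $|x-y|^{-\alpha}$ when $\alpha\ge2K\sqrt n$, and for $e^{-\alpha|x-y|^2}$ when $2\alpha\ge K\sqrt n$. Taking the Riesz exponent $n-2$ shows that, for large $n=4^k$, **the solutions of the Thomson problem with $n(n+2)$ points are exactly the Kerdock configurations**.

I have not computed the constants. I do not prove universal optimality; for example, Theorem 2 does not cover a fixed Riesz exponent as $n\to\infty$.

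### Related structure and outline

Van Dam, Martin and Muzychuk [7] study Q-antipodal association schemes by cutting their matrices into blocks between fibres. The fibres are encoded by the idempotent $E_0+E_d$, and the structure survives *dismantling*, that is, discarding some fibres. Kerdock configurations are such schemes, with $d=4$ and cross-polytopes as fibres ([10], [7, §7.4]).

We work with point sets with no scheme structure. A block decomposition shows that a good configuration consists mostly of nearly antipodal pairs (§4). We then discard the bad points and recover a substitute for $E_0+E_4$ by counting dimensions (§6). It forces inner products across the fibres to equal $\pm s$ exactly.

No theorem of [7] is needed. We use positive definite kernels as in [8], and Hermite interpolation as in [13, 4].

## 2. Preliminaries

We always assume that $n$ is large. Constants in $O(\cdot)$ are absolute. Let $X\subset S^{n-1}$ have $N\ge2$ points. In a sum over ordered pairs of points, $t$ denotes their inner product.

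The monic Gegenbauer polynomials of degree at most four are $1$, $t$, and
$$W=t^2-s^2,\qquad G_3=t^3-\frac{3t}{n+2},\qquad G_4=t^4-\frac{6t^2}{n+4}+\frac{3}{(n+2)(n+4)}.$$
Call their nonnegative combinations *positive definite*. For such a polynomial $p$, the matrix $\mathbf p=(p(\langle x,y\rangle))_{x,y\in X}$ is positive semidefinite [8]. The matrix $\mathbf W$ is the Gram matrix of the traceless matrices $xx^\top-I/n$.

Define
$$g=(t-s)(t+s)^2,\qquad F=t^4+\tfrac23st^3-s^2t^2,\qquad q=W+2st.$$
With $\kappa=2(n-1)/N_0$, expansion gives
$$g=G_3+sW+\kappa t,\qquad F=(t-\tfrac s3)g+\tfrac{s^2}3q,\tag{1}$$
$$F=G_4+\tfrac{2s}3G_3+\big(\tfrac6{n+4}-\tfrac1n\big)W+\tfrac{2s}{n+2}t+\tfrac{2(1-s^2)}{N_0}.$$
Put $M_1=\sum_{x,y}t\ge0$ and $M_2=\sum_{x,y}W(t)\ge0$. Then
$$\sum_{x,y}F(t)\ge2(1-s^2)\frac{N^2}{N_0}+s^3M_1+s^2M_2.\tag{2}$$

Call $X$ a *code* if $t\le s$ for all distinct points. We measure the failure of this condition by
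$$\Gamma^2=\sum_{x\ne y,\ t>s}g(t)^2,\qquad \mathcal V=\sum_{x\ne y}\nu(t),\qquad\text{where }\nu(t)=W(t)^2\,1_{t>s}.$$

**Lemma 3.** *If $\Gamma\le10^{-3}$, then $\|\mathbf W\|\le3/s$, $N\le1.01n^2$, and every unit vector $v$ satisfies*
$$\sum_{z\in X}\langle z,v\rangle^2\le1.01n,\qquad\sum_{z\in X}\langle z,v\rangle^4\le4/s.$$

*Proof.* For $\phi\in\mathbb R^X$, positivity of $\mathbf g$ gives
$$\phi^\top\mathbf g\phi\le\sum_{x,y}g(t)(\phi_x\phi_y+|\phi_x\phi_y|)\le(2g(1)+2\Gamma)\|\phi\|^2\le2.01\|\phi\|^2,$$
since $g\le0$ on $[-1,s]$. By (1), $\|\mathbf W\|\le3/s$, and the Gram matrix of $X$ has norm at most $2.01/\kappa\le1.01n$. This gives the second moment bound, and summing it over an orthonormal basis bounds $N$. Finally,
$$\sum_z(\langle z,v\rangle^2-s^2)^2=\sum_z\langle zz^\top-I/n,\,vv^\top\rangle^2\le\|\mathbf W\|,$$
which gives the fourth moment bound. ∎

For real $u,v$, write
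$$a=\tfrac{u-v}2,\qquad b=\tfrac{u+v}2,\qquad\sigma=(s-u)(s-v)=(s-b)^2-a^2.$$
We will use the identities
$$W(u)+W(v)=4b^2-4sb-2\sigma,\qquad q(u)+q(v)=4b^2-2\sigma,\tag{3}$$
$$F(u)+F(v)=-2a^2\sigma+2b^2\big(7a^2+b^2+\tfrac23sb-s^2\big).\tag{4}$$

## 3. Inequalities for one pair

We treat two cases together.

- In the *hard case*, $\varepsilon=0$ and $\xi\equiv0$.
- In the *soft case*, $\varepsilon>0$ is below a sufficiently small absolute constant. The function $\xi$ is nonnegative, nondecreasing and convex on $[-1,1)$, with $\xi(s)=1$. Moreover $(s-t)\xi(t)\le\varepsilon s$ on $[-1,s]$, with equality at $t=-1$.

In the soft case $\xi(s-\sqrt\varepsilon s)\le\sqrt\varepsilon\le\frac12$, so convexity gives
$$\xi(s-r)\le1-\frac r{2\sqrt\varepsilon s}\quad(0\le r\le\sqrt\varepsilon s),\qquad\xi(s+\delta)\ge1+\frac\delta{2\sqrt\varepsilon s}\quad(\delta\ge0).\tag{5}$$

In both cases define
$$\Phi(t)=t^2g(t)\xi(t)/s,\qquad\hat t=\min(t,s),\qquad J(t)=F(\hat t)-\Phi(\hat t).$$
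Then
$$0\le-\Phi(t)\le\varepsilon t^2(t+s)^2\quad(-1\le t\le s),\tag{6}$$
with equality on the right at $t=-1$. Also put
$$h(t)=\max(-s-t,0),\qquad B(t)=\max(-g(t),0),\qquad T=hB=h^3(2s+h).$$

**Lemma 4.** *For $t,u,v\in[-1,1)$ and $\gamma\in[\frac34,1]$:*

(a) $J(u)+J(v)\le14s^2b^2+3T(u)+3T(v)+O(\nu(u)+\nu(v))$.

(b) $J(t)\le\frac{s^2}3q(\hat t)+(3s+1.01h(t))B(t)$.

(c) $\frac{s^2}3(q(\hat u)+q(\hat v))\le2s^2b^2+O(\nu(u)+\nu(v))$.

(d) $J(-\gamma)\le J(-1)-(1-\gamma^4)+O(s)(1-\gamma)$, *and* $J(-1)\ge1-O(s)$.

*Proof.* Put $\hat b=(\hat u+\hat v)/2$. Since $\nu(t)\ge s^2(t-\hat t)^2$,
$$s^2\hat b^2\le1.01s^2b^2+O(\nu(u)+\nu(v)).$$
Together with (3), this proves (c). It also reduces (a) to
$$J(u)+J(v)\le13s^2b^2+3T(u)+3T(v)\qquad(u,v\le s).\tag{7}$$

We first show that
$$F(u)+F(v)\le12s^2b^2+2T(u)+2T(v)\qquad(u,v\le s).\tag{8}$$
If $u,v\in[-s,s]$, then $|a|+|b|\le s$. The last bracket in (4) is then at most $6s^2$, which proves (8). For the other cases use
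$$F(-s-h)=-\tfrac23s^4+3s^2h^2+\tfrac{10}3sh^3+h^4.$$
Let $\tilde F=F-\frac{10}3sh^3-h^4$, so that $F\le\tilde F+2T$. For $v\le-s$, the expression $\tilde F(v)-3s^2(u+v)^2$ is affine in $v$ with slope $6s^2(s-u)\ge0$. Thus, in proving $\tilde F(u)+\tilde F(v)\le12s^2b^2$, we may raise either variable to $-s$. This proves (8), and with it (7) in the hard case.

Consider the soft case. By (6), $-\Phi=O(\varepsilon)(s^4+T)$ on $[-1,s]$. So (8) implies (7) when $|b|\ge s/1000$.

Suppose that $|b|<s/1000$ and $u\ge v$. Put $r=s-u$. Then $0\le a\le s-b$ and $s-v\ge\max(r,s/2)$. By (4), it suffices to show
$$-\Phi(u)-\Phi(v)\le2a^2\sigma+0.9s^2b^2.\tag{9}$$
Since $v=b-a$ and $v+s=r+2b$, (6) gives
$$-\Phi(v)=O(\varepsilon)(a^2r^2+s^2b^2).$$
Also $-\Phi(u)=u^2(u+s)^2r\,\xi(u)/s$, where $u=a+b$.

If $r\ge\sqrt\varepsilon s$, then $\xi(u)\le\sqrt\varepsilon$. Both terms on the left of (9) are then $O(\sqrt\varepsilon)(a^2\sigma+s^2b^2)$, which suffices.

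If $r<\sqrt\varepsilon s$, then (5) gives $-\Phi(u)\le4s^3r-2s^2r^2/\sqrt\varepsilon$. On the other hand,
$$2a^2\sigma=2(s-r-b)^2r(2s-r-2b)\ge4s^3r-O(s^2r^2)-\tfrac12s^2b^2.$$
Again (9) follows for small $\varepsilon$. This proves (a).

For (b), we may assume $t\le s$. By (1), $F\le\frac{s^2}3q+(\frac43s+h)B$. The term $-\Phi=t^2B\xi/s$ is at most $sB$ on $[-s,s]$, and at most $\varepsilon(s+h)B$ for $t<-s$.

For (d), (6) gives $-\Phi(-\gamma)\le-\Phi(-1)$, and $F'(t)=4t^3+O(s)$. ∎

## 4. Stability

Define the *defect* of $x\in X$ by
$$E_x=\min_{y\in X\setminus\{x\}}\tfrac14|x+y|^2\in[0,1].$$

**Proposition 5.** *There is an absolute constant $c_0>0$ such that, if $\Gamma\le c_0$, then*
$$\sum_{x\ne y}J(t)\le NJ(-1)-c_0\sum_xE_x+O(\mathcal V).$$

*Proof.* Choose a small absolute constant $\theta>0$, assume $\Gamma\le\theta^5$, and take $n$ large in terms of $\theta$. The implied constants below do not depend on $\theta$.

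**Cells and weights.** Since $g(t)\le\Gamma$, distinct points have $t\le1/10$. Call two points *partners* if $t<-3/4$. A point has at most one partner, because two partners $y,y'$ would give $9/4<|y+y'|^2\le2.2$. So $X$ splits into *cells*: partner pairs and singletons.

If $x$ has partner $x'$, put $e_x=(x+x')/2$, so that $E_x=E_{x'}=|e_x|^2$. We apply Lemma 4 with
$$u=\langle x,z\rangle,\qquad v=\langle x',z\rangle,\qquad b=\langle e_x,z\rangle.\tag{10}$$

Let $P=\{x:E_x\le\theta^4\}$ and $Q=X\setminus P$. Both are unions of cells, and every point of $P$ has a partner. Define $\lambda_x\ge0$ by
$$\lambda_x^2=\theta^{-3}E_x\quad(x\in P),\qquad\lambda_x^2=\tfrac45\quad(x\in Q).$$
Positivity of $\mathbf g$ gives $\sum_{x\ne z}\lambda_x\lambda_zB(t)\le(g(1)+\Gamma)\sum_x\lambda_x^2$.

Put $H(x,z)=J(t)-\lambda_x\lambda_zB(t)$, and let $\sum'$ denote a sum over ordered pairs in different cells. Then
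$$\sum_{x\ne z}J(t)\le\sum_xA_x+{\sum}'H(x,z).\tag{11}$$
Here $A_x=\lambda_x^2(g(1)+\Gamma)$ for a singleton. If $\langle x,x'\rangle=-\gamma=-1+2E_x$, then
$$A_x=J(-\gamma)+\lambda_x^2\big(g(1)+g(-\gamma)+\Gamma\big).$$

**Terms within cells.** We have $g(1)+g(-\gamma)\le2s+1-\gamma^3$. For $x\in P$, Lemma 4(d) therefore gives
$$A_x\le J(-1)-(8-O(\theta))E_x.\tag{12}$$
For $x\in Q$ with a partner, it gives $A_x\le J(-1)-\frac15(1-\gamma)+\theta^5+O(s)$. For a singleton, $A_x\le\frac45+\theta^5+O(s)$. Hence
$$A_x\le J(-1)-\theta^4/3\qquad(x\in Q).\tag{13}$$

**Exceptional pairs.** For $x,z$ in different cells, let $\delta$ be the sum of $t-\hat t$ over the at most four pairs between those cells. Call $(x,z)$ *exceptional* if $h(\langle x,z\rangle)\le2\delta$. Since $\nu(t)\ge s(t-\hat t)^3+(t-\hat t)^4$, the sum of $T$ over exceptional pairs is $O(\mathcal V)$.

If $x$ has a partner, then $h\le2|b|+\delta$. If $z$ also has one, the four inner products sum to $4\langle e_x,e_z\rangle$, so $h\le2s+4\sqrt{E_xE_z}+\delta$. For nonexceptional pairs we obtain, respectively,
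$$h\le4|b|\le4\sqrt{E_x},\qquad h\le4s+8\sqrt{E_xE_z}.\tag{14}$$

**The block $Q\times Q$.** Here $h\le3/4$, so Lemma 4(b) gives $H\le\frac{s^2}3q(\hat t)\le\frac{s^2}3q(t)$. By Lemma 3, $\|\mathbf q\|=O(1/s)$. Removing the terms within cells changes $\sum_{Q\times Q}q$ by $O(|Q|)$. Thus
$${\sum_{Q\times Q}}'H\le O(s)|Q|.\tag{15}$$

**The block $P\times P$.** Averaging over $x$ and $x'$, Lemma 4(a) gives
$${\sum_{P\times P}}'H\le{\sum_{P\times P}}'\big(7s^2b^2+3T-\lambda_x\lambda_zB\big)+O(\mathcal V).$$
Consider a nonexceptional pair. If $E_x,E_z\ge\theta^2s$, then (14) gives $3h\le\lambda_x\lambda_z$, so $3T\le\lambda_x\lambda_zB$. Otherwise charge $T$ to an endpoint $x$ with $E_x<\theta^2s$. By (14), Lemma 3 and Cauchy–Schwarz, the total charged to $x$ is
$$O\Big(\sum_z(s|b|^3+b^4)\Big)=O\big(E_x^{3/2}s^{-1/2}+E_x^2/s\big)=O(\theta)E_x.$$
Therefore
$${\sum_{P\times P}}'H\le7s^2\sum_{x,z\in P}b^2+O(\theta)\sum_PE_x+O(\mathcal V).\tag{16}$$

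**The blocks $P\times Q$ and $Q\times P$.** Together they contribute
$$\sum_{x\in P,\,z\in Q}\big(H(x,z)+H(x',z)\big).$$
Here $\lambda_x\lambda_z\ge\sqrt{E_x}/\theta$, so $3h\le\lambda_x\lambda_z/2$ on nonexceptional pairs. If $E_x\ge s^2$, then also $3s\le\lambda_x\lambda_z/2$, and we use Lemma 4(b,c). If $E_x<s^2$, we use Lemma 4(a). The contribution is at most
$$7s^2\sum_{x\in P,\,z\in Q}b^2+Z+O(\mathcal V),\qquad Z=7s^2\sum_{x:\,E_x<s^2}\ \sum_{z\in Q}b^2.\tag{17}$$

Lemma 3 gives $\sum_{z\in Q}b^2\le2E_x\sqrt{|Q|/s}$. If $|Q|\le n$, then $Z=O(\sqrt s)\sum_PE_x$. If $|Q|>n$, then $Z=O(s^4N\sqrt{|Q|/s})=O(\sqrt s)|Q|$.

**Conclusion.** By Lemma 3, the main terms in (16) and (17) total at most $7.07\sum_PE_x$. Substituting (12), (13) and (15)–(17) in (11) gives
$$\sum_{x\ne z}J(t)\le NJ(-1)-\tfrac12\sum_PE_x-\tfrac14\theta^4|Q|+O(\mathcal V).$$
Take $c_0=\theta^5$. ∎

**Corollary 6.** *Every code has $N\le N_0$ and satisfies*
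$$c_0\sum_xE_x+s^3M_1+s^2M_2\le2(N_0-N).\tag{18}$$
*If $N=N_0$, it is a Kerdock configuration.*

This recovers the known optimality theorem for large $n$. What we need below is the quantitative estimate (18).

*Proof.* Use the hard case, with $\Gamma=\mathcal V=0$ and $F(1)+F(-1)=2(1-s^2)$. By (2) and Proposition 5, the left side of (18) is at most $2(1-s^2)N(1-N/N_0)$. This proves the inequalities.

If $N=N_0$, then $X=-X$, $M_2=0$, and $\sum_{x,y}t^2W(t)=2(1-s^2)N$. The pairs with $t=\pm1$ account for this whole sum. All other pairs have $|t|\le s$, so they must have $t\in\{0,\pm s\}$.

Choose one point from each antipodal pair, and join orthogonal points. Since $M_2=0$, the rows of $\mathbf W$ sum to zero. The graph is therefore $(n-1)$-regular, and the corresponding submatrix of $\mathbf W$ is $s^2$ times its Laplacian. This matrix has rank at most $n(n+1)/2-1$, so there are at least $n/2+1$ components. Each has at least $n$ vertices, and there are $n(n/2+1)$ vertices in all. Thus the components are mutually unbiased orthonormal bases. ∎

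## 5. Proof of Theorem 2

Let $N=N_0$ and suppose $\mathcal E_f(X)\le\mathcal L(f)$. We show that $X$ is a code. Corollary 6 then finishes the proof.

A check on monomials shows that, for $\deg p\le4$, we have $\mathcal L(p)=N_0^2p_0-N_0p(1)$, where $p_0$ is the constant Gegenbauer coefficient. Hence
$$\mathcal E_p(X)\ge\mathcal L(p)\qquad\text{for positive definite }p.\tag{19}$$

**Step 1: interpolation.** Divided differences of an absolutely monotonic function are absolutely monotonic in each argument, by the Hermite–Genocchi formula. Let $\zeta(t)=f[-s,-s,0,0,t]$. Then
$$f=p_3+t^2(t+s)^2\zeta,$$
where $p_3$ is a nonnegative combination of $1$, $t+s$, $(t+s)^2$ and $t(t+s)^2$. These four polynomials and $t^2(t+s)^2$ are positive definite, and each satisfies $sp'(s)\le3p(s)$. Therefore
$$sf'(s)\le3f(s)+4s^5\zeta'(s),\qquad4s^4\zeta(s)\le f(s).$$
For $K>3$ it follows that $\zeta'(s)>0$ and
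$$0<\varepsilon:=\frac{\zeta(s)-\zeta(-1)}{s\zeta'(s)}\le\frac1{K-3}.$$
For large $K$, the function $\xi(t)=\zeta[s,t]/\zeta'(s)$ satisfies the conditions of the soft case. Put
$$\psi(t)=\frac{\zeta(t)-\zeta(-1)}{s\zeta'(s)}=\varepsilon+\frac{(t-s)\xi(t)}s,\qquad\Psi=t^2(t+s)^2\psi.$$
Both $f-s\zeta'(s)\Phi$ and $f-s\zeta'(s)\Psi$ are positive definite polynomials. By (19),
$$\mathcal E_\Phi(X)\le\mathcal L(\Phi)=N_0\Phi(-1),\qquad\mathcal E_\Psi(X)\le\mathcal L(\Psi).\tag{20}$$

**Step 2: $\Gamma$ is small.** Let $\chi(t)=t^2\psi(t)/(1+t)=t^2\psi[-1,t]$, and let $\ell$ be its tangent line at $s$. The function $\chi$ is nonnegative, is increasing and convex on $[0,1)$, and vanishes at $0$. Hence $\ell\le\chi$ on $[-1,1)$. So
$$m(t):=(1+t)(t+s)^2\ell(t)=\chi(s)(1+t)(t+s)^2+\chi'(s)(1+t)g(t)$$
satisfies $m\le\Psi$. It is positive definite, because multiplication by $t$ preserves nonnegativity of Gegenbauer coefficients.

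The functions $m$ and $\Psi$ agree at $-1$ and $\pm s$. Also $\chi'(s)\le2s$, so $m(0)\ge-2s^4$. By (19) and (20),
$$\sum_{x\ne y}(\Psi-m)(t)\le\mathcal L(\Psi-m)\le4nN_0s^4=4(n+2).$$

For $t\ge s$, the function $t^2(\varepsilon+(t-s)/s)/(1+t)$ is convex and also has tangent $\ell$ at $s$. Thus (5) gives
$$\Psi-m\ge\frac{t^2W^2}{2\sqrt\varepsilon\,s^2}\ge\frac{g^2}{8\sqrt\varepsilon\,s^2}\qquad(t\ge s).$$
Therefore $\Gamma^2=O(\sqrt\varepsilon)$, and Proposition 5 applies when $K$ is large.

**Step 3: $X$ is a code.** We have the identity
$$F-\Phi=-\frac{t^5-\frac53s^2t^3}s-\frac{t^2g\,(\xi-1)}s.$$
The first term decreases for $t\ge s$. By (5), it follows that $F-\Phi\le J-\nu/(2\sqrt\varepsilon)$ on $[-1,1)$.

By (2), $\mathcal E_F(X)\ge N_0F(-1)$. Combining this with (20) and Proposition 5 gives
$$N_0J(-1)\le\sum_{x\ne y}(F-\Phi)(t)\le N_0J(-1)+O(\mathcal V)-\frac{\mathcal V}{2\sqrt\varepsilon}.$$
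For large $K$ this forces $\mathcal V=0$, so $X$ is a code. ∎

## 6. Proof of Theorem 1

Let $X$ be a code with $N\ge N_0-c\sqrt n$, where $c\le1$. It suffices to find an inner product equal to $s$. By (18),
$$\sum_xE_x=O(\sqrt n),\qquad M_1=O(n^2),\qquad M_2=O(n^{3/2}).\tag{21}$$
We will choose an absolute constant $L\ge1$, then $c$, then $n_0$. Constants in $O(\cdot)$ do not depend on $L$, and $o(\cdot)$ refers to $n\to\infty$ with $L$ fixed.

**Step 1: dismantling.** Let
$$U=\{x\in X:E_x\le s/(72L^2)\},$$
a union of partner pairs. By (18), $|X\setminus U|=O(cL^2n)$. Choose $c$ so small that $|U|\ge N_0-n/2$. The four inner products between two cells of $U$ sum to $4\langle e_x,e_z\rangle\ge-4s$, so each lies in $[-7s,s]$.

Consider the space of functions $\phi:U\to\mathbb R$ with
$$\phi(x)=\phi(x'),\qquad\sum_{x\in U}\phi(x)(xx^\top-I/n)=0.$$
Its dimension is at least $|U|/2-n(n+1)/2\ge n/4$. Let $\Pi$ be the orthogonal projection onto it, and put
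$$w_x=\sqrt{\Pi_{xx}},\qquad\omega_{xz}=\frac{(w_xw_z-\Pi_{xz})^2}{w_xw_z},\qquad\Delta=\sum_{x\in U}w_xE_x,$$
with $\omega_{xz}=0$ if $w_xw_z=0$.

The entries of $\Pi$ and $\omega$ are unchanged when a point is replaced by its partner. Also
$$\sum_z\Pi_{xz}^2=w_x^2,\qquad0\le\omega_{xz}\le4w_xw_z,$$
and $\omega$ vanishes within cells.

For a Kerdock configuration, $\Pi$ is the idempotent $E_0+E_4$ of [7], and $\omega$ is proportional to the indicator of lying in different fibres.

**Step 2: $\Pi$ is spread out.** For $x\in X$ let $R_x=\sum_{z\in X}W(\langle x,z\rangle)$. Positivity of $\mathbf W$, Lemma 3 and (21) give
$$R_x^2\le M_2=O(n^{3/2}),\qquad\sum_xR_x^2\le\|\mathbf W\|M_2=O(n^2).$$
Fix $x\in U$ and use the notation (10). For $z\ne x,x'$ we have $\sigma\ge0$. Summing (3) gives
$$\sum_{z\in X\setminus\{x,x'\}}\sigma=O\big(1+nE_x+s\sqrt{E_xM_1}+|R_x|+|R_{x'}|\big),$$
and $s\sqrt{E_xM_1}=O(1+nE_x)$ by (21).

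For $z\in U\setminus\{x,x'\}$, the identity $W(u)=-\sigma-2b(s-u)$ gives $W(u)^2=O(s^2\sigma+s^2b^2)$. Hence
$$D_x:=\sum_{z\in U\setminus\{x,x'\}}W(u)^2=O\big(E_x+s^2(1+|R_x|+|R_{x'}|)\big).$$
Since $E_x\le s$, it follows that $\max D_x=o(1)$ and $\sum_UD_x^2=O(1)$.

A unit vector $\phi$ in the range of $\Pi$ satisfies
$$\big(W(1)+W(\langle x,x'\rangle)\big)\phi(x)=-\sum_{z\in U\setminus\{x,x'\}}W(u)\phi(z).$$
The coefficient on the left is at least $1$, so $w_x^2\le D_x$. Hölder's inequality gives
$$n/4\le\sum w_x^2\le\Big(\sum w_x\Big)^{2/3}\Big(\sum w_x^4\Big)^{1/3}.$$
Thus, for an absolute constant $c_1\in(0,1]$ independent of $L$,
$$\max w_x=o(1),\qquad\sum w_x\ge c_1n^{3/2}.\tag{22}$$

From now on, all sums and matrices are indexed by $U$.

**Step 3: a lower bound.** Put
$$k(t)=L(t^3-3s^2t)+2s^2t+sW(t)=LG_3+sW+\Big(\kappa-\frac{6(L-1)}{N_0}\Big)t.$$
For large $n$, the polynomial $k-sW$ is positive definite. On the support of $w$,
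$$\omega_{xz}=w_xw_z-2\Pi_{xz}+\frac{\Pi_{xz}^2}{w_xw_z},$$
and the last matrix is positive semidefinite by the Schur product theorem [9]. Hence
$$\sum\omega_{xz}k(t)\ge s\,w^\top\mathbf Ww-2\sum\Pi_{xz}k(t).\tag{23}$$

We claim that $\sum\Pi_{xz}k(t)\le3\Delta$. The term $sW$ contributes zero. Put $d=\langle e_x,e_z\rangle$, so that $|d|\le(E_x+E_z)/2$. Averaging over partners, the term $2s^2t$ contributes
$$2s^2\sum\Pi_{xz}d\le2s^2\sum_xE_x\sum_z|\Pi_{xz}|\le2s^2\sqrt N\,\Delta\le2.1\Delta.$$

For the remaining term, put $o_x=(x-x')/2$ and
$$a_0=\langle o_x,o_z\rangle,\qquad b_1=\langle e_x,o_z\rangle,\qquad b_2=\langle o_x,e_z\rangle.$$
The average of $t^3-3s^2t$ over $\{x,x'\}\times\{z,z'\}$ is
$$3d\,\overline W-2d^3+6a_0b_1b_2,$$
where $\overline W$ is the average of $W$. We bound its contribution in three parts.

- Within a cell, $b_1=b_2=0$ and $d=E_x$. These terms contribute $O(\sum w_x^2E_x)=o(\Delta)$.
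- Between cells, Cauchy–Schwarz bounds the contribution of $d\,\overline W$ by $\sum_xE_xw_x\sqrt{D_x}=o(\Delta)$.
- Between cells, $a_0$ and $d$ are $O(s)$, so the other terms are $O(s)(b_1^2+b_2^2+d^2)$. The average of $\langle e_x,z\rangle^2$ is $b_1^2+d^2$. By symmetry and Lemma 3, these terms contribute
$$O(s)\sum_{x,z}|\Pi_{xz}|\langle e_x,z\rangle^2=O(\sqrt s)\Delta.$$

Since $L$ is fixed, the claim follows.

**Step 4: an upper bound.** In the notation (10),
$$\bar k:=\tfrac12\big(k(u)+k(v)\big)=L(4b^3-3\sigma b)-(6L-2)sb^2-s\sigma.$$
Let $x,z$ lie in different cells. If $|b|\le s/(6L)$, then
$$\bar k\le-3Lsb^2-\tfrac12s\sigma.$$
If $|b|>s/(6L)$, the same holds with an error $O(L^3sb^2)$, because $b=O(s)$ and $\sigma=O(s^2)$. In this case $\langle z,y\rangle^2>2s$, where $y=e_x/|e_x|$.

To bound the errors, let $Y=\{z:\langle z,y\rangle>\sqrt{2s}\}$ and $\mu=\sum_Y\langle z,y\rangle^2$. Since $X$ is a code,
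$$\mu^2\le\Big|\sum_Y\langle z,y\rangle z\Big|^2\le\mu+s|Y|\mu\le\mu+\mu^2/2.$$
So $\mu\le2$, and the same argument applies to $-y$. After multiplication by $\omega_{xz}\le4w_x$, the errors therefore total $O(L^3s)\Delta\le\Delta$.

Combining this with (23) and the claim in Step 3 yields
$$s\,w^\top\mathbf Ww+3Ls\sum\omega_{xz}b^2+\frac s2\sum\omega_{xz}\sigma\le7\Delta.\tag{24}$$
All three terms on the left are nonnegative.

**Step 5: conclusion.** By (21) and (22), $\Delta=o(\sqrt n)$. So (24) gives
$$\Big\|\sum_zw_z(zz^\top-I/n)\Big\|_F^2=w^\top\mathbf Ww=o(n).$$
With (22), this implies
$$\sum_zw_z\langle e_x,z\rangle^2\ge(c_1-o(1))\sqrt n\,E_x.$$
Also $\omega_{xz}\ge w_xw_z-2|\Pi_{xz}|$, and $\sum_z|\Pi_{xz}|b^2\le2w_xE_x/\sqrt s$ by Lemma 3. Therefore
$$\sum\omega_{xz}b^2\ge\frac{c_1\Delta}{2s}.$$

Take $L=5/c_1$. Then (24) gives $7.5\Delta\le7\Delta$, so $\Delta=0$ and $\sum\omega_{xz}\sigma=0$.

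Some $\omega_{xz}$ is positive, since otherwise $\Pi=ww^\top$ would have rank one. For that pair, $x$ and $z$ lie in different cells and
$$(s-\langle x,z\rangle)(s-\langle x',z\rangle)=0.$$
Hence $X$ has an inner product equal to $s$. ∎
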